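# The spectral shift function determines an impurity in a generic crystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the operator $-\Delta+p+q$ in $\mathbb R^d$, $d\ge2$, where $p$ is smooth and periodic and $q$ is bounded and compactly supported. For every lattice of periods we find a residual set of potentials $p$ with the following properties: 1) the spectral shift function determines every $q$ up to a lattice translation, 2) its values above an arbitrarily high energy already suffice, 3) the relative heat trace and, for $d=2,3$, the perturbation determinant also determine $q$. No symmetry, smallness, smoothness or genericity is required of $q$.

## 1. Introduction

Let $\Gamma\subset\mathbb R^d$, $d\ge 2$, be a lattice of full rank, and let $\Lambda=\{c: c\cdot\Gamma\subset2\pi\mathbb Z\}$ be its dual. In $L^2(\mathbb R^d)$ we study
$$H=H_0+q,\qquad H_0=-\Delta+p .$$
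The crystal $p$ belongs to the Fréchet space $\mathcal P=C^\infty(\mathbb R^d/\Gamma;\mathbb R)$. The impurity $q$ belongs to $\mathcal Q=\bigcup_{M\ge1}\mathcal Q_M$, where
$$\mathcal Q_M=\{q\in L^\infty(\mathbb R^d;\mathbb R):\ |q|\le M,\ \operatorname{supp}q\subset\{|x|\le M\}\}.$$
We write $\hat q(\zeta)=\int q(x)e^{-i\zeta\cdot x}dx$ and $G=(H_0-\lambda)^{-1}$.

The difference of the $d$-th powers of the resolvents of $H$ and $H_0$ is of trace class. Hence [Y, Ch. 8] there is a unique spectral shift function $\xi(\mu;p,q)$ which vanishes near $-\infty$ and satisfies
$$\operatorname{Tr}\big((H_0-\lambda)^{-d}-(H-\lambda)^{-d}\big)=d\int\frac{\xi(\mu;p,q)}{(\mu-\lambda)^{d+1}}\,d\mu .\tag{1.1}$$
On the bands $\xi$ is the scattering phase, and in the gaps its jumps mark the eigenvalues. For $d=2,3$ we also introduce
$$D(\lambda;p,q)={\det}_2(I+qG).$$
This is the counterpart of the determinant whose zeros give the bound states and resonances of a perturbed Hill operator [K3].

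The function $\xi$ has one variable, while $q$ has $d$. Our main result says that in a generic crystal nothing is lost.

**Theorem 1.1.** *For every lattice $\Gamma\subset\mathbb R^d$, $d\ge2$, there is a dense $G_\delta$ set $\mathcal P_*\subset\mathcal P$ such that for all $p\in\mathcal P_*$ and all $q_1,q_2\in\mathcal Q$ the following are equivalent:*

*i) $q_2=q_1(\cdot-\gamma)$ for some $\gamma\in\Gamma$;*

*ii) $\xi(\cdot;p,q_1)=\xi(\cdot;p,q_2)$ almost everywhere on some half-line $(\mu_0,\infty)$;*

*iii) (if $d=2,3$) $D(\cdot;p,q_1)=D(\cdot;p,q_2)$.*

**Corollary 1.2.** *If $p\in\mathcal P_*$, then $\operatorname{Tr}(e^{-tH}-e^{-tH_0})$, given on any interval of $t>0$, determines $q\in\mathcal Q$ up to a translation from $\Gamma$.*

**Remark.** 1) The set $\mathcal P_*$ does not depend on the impurities. It contains arbitrarily weak crystals.

2) Some condition on $p$ is necessary. If an isometry $S$ preserves $p$, then $q$ and $q\circ S$ have the same data. The theorem does not decide the case of a prescribed $p$, such as $p=0$.

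3) In one dimension the determinant is recovered from its zeros by Hadamard factorization. For $d\ge2$ we take the determinant, or its phase, as the datum. We do not claim that its zeros alone suffice.

The one-dimensional theory is well developed. Korotyaev [K3] found the distribution of resonances for a Hill operator with an impurity, and prescribed the numbers of bound and antibound states in remote gaps. For $p=0$ the inverse resonance problem was solved in [K1], [K2], and algebro-geometric backgrounds were treated in [BW]. On the whole line uniqueness fails in general for $p=0$: there are essentially different potentials with the same determinant [Z], [K2].

Much less is known for $d\ge2$. Gérard [G] continued the periodic resolvent across the spectrum, and Birman and Yafaev [BY] studied the scattering matrix. Generic crystals have nondegenerate band edges [TY]. The inverse results closest to ours concern $p=0$. The heat trace detects smoothness [SZ], isoresonant sets are compact in dimension three [HW], and monotone radial potentials are determined by their semiclassical resonances [DH]. Complex potentials can be isophasal for trivial reasons [C]. We know of no earlier theorem in dimension $d\ge2$, for any background, in which the spectral shift function determines all compactly supported potentials.

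The idea of the proof is as follows. We add to $p$ three groups of very small, very high harmonics. Each group sends a wave back to the impurity after $d$ Bragg reflections, and this creates a pole in the truncated Neumann series for $G$. The term which contains all three poles carries the product $\hat q(\zeta_1)\hat q(\zeta_2)\hat q(\zeta_3)$. A rough impurity scatters far more strongly than these harmonics, so that term is buried under much larger unknown ones. We isolate it by giving the three poles very different orders and placing them at nested distances.

Several ingredients are classical. The poles are Landau singularities [L], and the identities (2.7) are the reduction formulas for one-loop integrals [M]. Lemma 5.1 is a version of the uniqueness theorem for triple correlations [YI]. Known reference scatterers have also been used in phaseless inverse scattering [N].

Section 2 constructs the crystals and describes their resolvent. Section 3 converts equality of the data into a statement about a meromorphic function $F$. Section 4 extracts the triple product from $F$. The main results are proved in Section 5.

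## 2. The unperturbed operator $H_0$

**2.1. Parameters.** Fix $M$, the ball $B=\{|x|\le M\}$, and an integer $\sigma\ge2d+3$. The large parameter is $R$, and $\lambda=(R+s)^2$. Put
$$\rho=R^{-1/20},\qquad s_1=\rho,\quad s_2=\rho^2,\quad s_3=0,\qquad D_j=\{|s-s_j|<\rho^4\}.$$
For integers $K_1,K_2\ge 1$ and $K_3=0$ let $w_j=R^{-\sigma d-K_j-d-1}$. We choose $K_2,m,m',N$, in this order, so that
$$\rho^{K_2+1}=o(w_3),\qquad \rho^{2m}=o(w_2w_3),\quad K_1=6m-1,\qquad \rho^{m'}\le w_1,\qquad R^{C_0-\vartheta N}\rho^{-2m'}\le w_1,\tag{2.1}$$
and $N>K_1+K_2+d$. Here $C_0,\vartheta>0$ are the constants of Lemma 3.1, which depend only on $d$. Constants $C$, and estimates $O(\cdot)$ and $o(\cdot)$, may depend on everything chosen before $R$. They are uniform in $q\in\mathcal Q_M$.

**2.2. Directions.** We use unit vectors $\omega_0,\dots,\omega_{3d-1}$, with $\omega_{3d}=\omega_0$, and the three *arcs*
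$$A_j=\{(j-1)d,\dots,jd\},\qquad j=1,2,3.$$
Let $\mathcal G$ be the set of integer vectors $(n_a)_{0\le a<3d}$ with $\sum n_a=0$ and $\sum|n_a|\le4N$.

**Lemma 2.1.** *There is a nonempty open set $\Omega\subset(S^{d-1})^{3d}$ on which the following hold.*

*i) Any $d$ of the vectors $\omega_0,\dots,\omega_{3d-1}$ are linearly independent, and $0$ is interior to $\operatorname{conv}\{\omega_a:a\in A_j\}$ for each $j$.*

*ii) The points $\sum n_a\omega_a$, $n\in\mathcal G$, are distinct.*

*iii) Let some of these points lie on a unit sphere whose centre $x$ is in their convex hull. Then they include a set $x+\{\omega_a:a\in I\}$ or $x-\{\omega_a:a\in I\}$, where $|I|=d+1$ and $0$ is interior to $\operatorname{conv}\{\omega_a:a\in I\}$.*

**Proof.** Condition i) defines a nonempty open set, and ii) is generic. In iii) take a minimal subset whose convex hull contains $x$. It is affinely independent, and its circumradius within its affine hull is $1$.

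For a given tuple of elements of $\mathcal G$, the squared circumradius is a rational function of $\omega$. After removing finitely many proper analytic subsets, we may assume that it equals $1$ only if it does so identically. Then the mutual distances are at most $2$ for all $\omega$. Taking all $\omega_a$ equal to plus or minus one vector, we get $\sum|n_a-n'_a|\le2$ for any two members $n,n'$ of the tuple.

Thus all differences have the form $\omega_a-\omega_{a'}$. Take one point as the origin. The other points have this form, and any two of them have the same $a$ or the same $a'$. It follows that all share $a$ or all share $a'$. So the set is a translate of $\pm\{\omega_a:a\in I\}$. At most $d$ linearly independent unit vectors have circumradius less than $1$. Hence $|I|=d+1$, and iii) follows from i). ∎

**2.3. Shifts.** Let $p_0$ be a real trigonometric polynomial, and let $f_1,\dots,f_d$ be a basis of $\Lambda$. Fix $\bar\omega\in\Omega$.

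Choose linearly independent vectors $\bar e_1\perp\bar\omega_1$ and $\bar e_2\perp\bar\omega_{d+1}$, neither orthogonal to $\bar\omega_0$. Scale $\bar e_2$ so that $K_1\bar e_1+K_2\bar e_2\perp\bar\omega_0$. Let $e_j\in\Lambda$ be nearest to $T\bar e_j$, where $T$ is large.

For $f\in\{0,f_1,\dots,f_d\}$ and $\zeta=(\zeta_1,\zeta_2)\in\mathbb R^{2d}$ put
$$b=f-K_1e_1-K_2e_2,\qquad \zeta_3=b-\zeta_1-\zeta_2,\qquad k_1=0,\quad k_2=\zeta_1,\quad k_3=\zeta_1+\zeta_2 .$$
Define $\tau_{jd}=\zeta_j$ for $j=1,2,3$, $\tau_0=\zeta_3$, $\tau_1=e_1$, $\tau_{d+1}=e_2$, and $\tau_a=0$ otherwise. We impose the constraints
$$\omega_a\cdot\tau_a=0\quad\text{for all }a.\tag{2.2}$$
Take a small neighbourhood $V$ of a pair of unit vectors orthogonal to $\bar\omega_d$ and $\bar\omega_{2d}$ respectively. If $T$ is large, (2.2) has solutions in $\Omega$ for all $\zeta\in V$ and all $f$.

We call a real trigonometric polynomial $p_*$ *admissible* if its Fourier coefficients at $e_1,e_2$ are real and nonzero, and if for $j=1,2$ the following holds.

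**(H)** *If $K_je_j$ is a sum of $n\le N$ frequencies of $p_*$ and $n'$ of the vectors $\pm f_i$, then $n+n'\ge K_j$. Equality holds only if $n'=0$ and all the frequencies equal $e_j$.*

For large $T$ and any $\eta>0$, the polynomial $p_0+\eta(\cos e_1\cdot x+\cos e_2\cdot x)$ is admissible. Indeed, there is a linear functional of norm $O(1/T)$ equal to $1$ on $e_j$ and to $0$ on $e_{3-j}$. Its modulus is less than $1$ on the $f_i$ and on the frequencies of $p_0$. We fix $T$.

For $a\in A_j$ let $L_a=k_j+\mathbb R\tau_a$. This is a point or a line. The two definitions of $L_d$ agree, as do those of $L_{2d}$, and $L_{3d}=L_0+b$. Modulo $\Lambda$ there are five lines.

**Lemma 2.2.** *For almost every $\zeta\in V$ the sets $\pm k_j+\Lambda$ with different $j$ are disjoint, and there is $\omega\in\Omega$ satisfying (2.2) with the following properties.*

*i) For $j=1,2$ we have $\omega_a\cdot e_j\ne0$ whenever $a\in A_j$ and $a\neq(j-1)d+1$.*

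*ii) Let $I$ consist of $d+1$ indices, distinct modulo $3d$, and let the hyperplanes $L_a-g_a+\omega_a^\perp$, $a\in I$, $g_a\in\Lambda$, have a common point. Then $I=A_j$ modulo $3d$ for some $j$. With indices taken in $A_j$, all $g_a$ coincide, except that $g_{(j-1)d+1}$ may differ by a vector parallel to $e_j$ if $j\le2$.*

**Proof.** For almost every $\zeta$, no $\zeta_j$ is parallel to a nonzero lattice vector, and $k_j$ lies on a lattice translate of $L_a$ only if $a\in A_j$ modulo $3d$. The first assertion also holds almost everywhere.

We claim further that, for almost every $\zeta$, lattice translates of three of the five lines can meet only in $\bigcup_j(k_j+\Lambda)$. Fix three translates. If they meet for a set of $\zeta$ of positive measure, then they meet in projective space for all $\zeta$. Replace $\zeta$ by $t\zeta$, divide by $t$, and let $t\to\infty$. We obtain three concurrent lines among the sides of the triangle $k_1k_2k_3$ and the lines $k_1+\mathbb Re_1$, $k_2+\mathbb Re_2$.

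For a generic triangle, these must be the three lines through $k_j$, with $j=1$ or $j=2$. The original translates then pass through points of $k_j+\Lambda$ in the directions $\zeta_{j-1}$, $e_j$, $\zeta_j$, where $\zeta_0=\zeta_3$. The intersection of the first two, taken relative to $k_j$, does not move when $\zeta_j$ varies with $\zeta_{j-1}$ fixed. So it is the point of $k_j+\Lambda$ about which the third line turns. This proves the claim.

Fix such a $\zeta$. The solutions of (2.2) in $\Omega$ form an open subset of a product of spheres. In a connected open piece of it, choose $\omega$ outside countably many proper analytic subsets. Then i) holds, and the hyperplanes in ii) meet only if they meet for every $\omega$ in this piece.

Their common point $y$ is determined by any $d$ of them. Varying the remaining normal $\omega_a$ shows that $y\in L_a-g_a$. This holds for every $a\in I$. Either one of these sets is a point, or at least three are lines. In both cases $y\in k_j+\Lambda$ for some $j$, and ii) follows from the first paragraph. ∎

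**2.4. The crystals $p_R$.** Fix an admissible $p_*$, a vector $f$, a pair $\zeta,\omega$ from Lemma 2.2, and a phase $\theta$.

Given $k$, a unit vector $\omega'$ and a bounded $t$, there is $c\in\Lambda$ with
$$k+c=R\omega'+O(R^{1/2}),\qquad |k+c|=R+t+O(R^{-1/4}).\tag{2.3}$$
Indeed, Minkowski's theorem gives $0\ne e\in\Lambda$ with $|e|\le CR^{1/4}$ and $0\le e\cdot\omega'\le R^{-1/4}$. Start at a point of $k+\Lambda$ within $O(1)$ of $R\omega'$ and inside the sphere of radius $R+t$, and add $e$ repeatedly. The sphere is crossed within distance $O(R^{1/2})$, and until then each step changes the modulus by $O(R^{-1/4})$.

For $(j-1)d\le a<jd$ choose $c_a$ by (2.3) with $k=k_j$ and $\omega'=\omega_a$. We take $t=0$, except that $t=s_j/t_j$ for $a=(j-1)d+1$. Here $t_j>0$ is the barycentric coordinate of the origin at this vertex of $\operatorname{conv}\{\omega_a:a\in A_j\}$. Put $c_{3d}=c_0-b$. By (2.2), relation (2.3) holds also for $k_j+c_{jd}$, with $t=0$. The vectors
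$$\kappa_j^-=k_j+c_{(j-1)d},\qquad \kappa_j^+=k_j+c_{jd}$$
satisfy
$$\kappa_{j+1}^--\kappa_j^+=\zeta_j,\qquad j\in\mathbb Z/3\mathbb Z.\tag{2.4}$$

For $1\le a\le3d$ let $\beta_a=c_a-c_{a-1}$, except that
$$\beta_2=c_2-c_1-K_1e_1,\qquad \beta_{d+2}=c_{d+2}-c_{d+1}-K_2e_2 .$$
Then $\beta_a/R\to\omega_a-\omega_{a-1}$ and $\sum\beta_a=-f$. Define
$$p_R=p_*+2R^{-\sigma}\sum_{a=1}^{3d}\cos(\beta_a\cdot x+\theta_a),\qquad\theta_1=\theta,\quad\theta_a=0\ \ (a>1).$$
Note that $p_R\to p_*$ in $C^{\sigma-1}$.

For large $R$, the polynomial $p_R$ is again admissible. To see this, note that in (H) we may assume $n'\le K_j$, so the terms $\pm\beta_a$ have a bounded sum. By Lemma 2.1 ii), each $\beta_a$ then occurs with the same net multiplicity $l$, and their sum is $-lf$. Replacing them by at most $|l|$ vectors $\pm f_i$ strictly decreases $n+n'$, unless there were none.

**2.5. The resolvent.** Let $G_*=(-\Delta-\lambda)^{-1}$. For $\operatorname{Im}s>0$ consider the operator
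$$g=\sum_{n=0}^N(-1)^nG_*(p_RG_*)^n,$$
compressed to $L^2(B)$.

Expanding $p_R$ into harmonics writes $g$ as a sum over *paths*. A path is a sequence of at most $N$ *steps*. Each step is a frequency of $p_*$ (a short step) or one of the $\pm\beta_a$ (a long step). The partial sums $c^1=0,\dots,c^n$ are the *sites* of the path. Its contribution is the operator $P$ with kernel
$$P(x,y)=\frac{\alpha}{(2\pi)^d}\int\frac{e^{i(k+c^n)\cdot x}\,e^{-i(k+c^1)\cdot y}}{\delta_1\cdots\delta_n}\,dk,\qquad\delta_i=(k+c^i)^2-\lambda,\tag{2.5}$$
where $\alpha$ is the product of the corresponding Fourier coefficients of $-p_R$.

A *simplex* is a set $I$ of $d+1$ sites whose limits $\lim c^i/R$ form a set as in Lemma 2.1 iii). Define $k_I$ and $r_I$ by $|k_I+c^i|=r_I$, $i\in I$.

Up to a translation and a sign, the sites of a simplex are $c_a+g_a$, with $g_a\in\Lambda$ independent of $R$. Write $0=\sum t'_a\omega_a$, where $t'_a>0$ and $\sum t'_a=1$, and let $a\in A_{j(a)}$. Expanding the equations for $k_I$ to first order gives
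$$r_I-R=\sum t_a'\Big(|k_{j(a)}+c_a|-R+\omega_a\cdot(g_a-k_{j(a)})\Big)+O(R^{-1/2}).$$
So $r_I-R$ has a finite limit. The limit is zero exactly when the hyperplanes of Lemma 2.2 ii) meet. In that case we call $I$ *tuned of type $j$*, where $j$ is given by that lemma. By the choice of the $c_a$,
$$r_I-R=s_j+O(R^{-1/4}),\qquad k_I\in\pm k_j+\Lambda+o(1).\tag{2.6}$$
Fix $s_0\in(0,1/4)$ so that all the nonzero limits of $|r_I-R|$ exceed $3s_0$.

A site $c$ is *on shell* for a tuned simplex $I$ if $|k_I+c|-R\to0$. We let $R\to\infty$ along a sequence on which all such quantities have limits in $[-\infty,\infty]$.

Let $|\kappa\rangle\langle\kappa'|$ denote the operator with kernel $e^{i\kappa\cdot x-i\kappa'\cdot y}$. Put $\Theta_1=\theta$, $\Theta_2=\Theta_3=0$, and
$$\Pi_j=\sum_{\epsilon=\pm1}\Big(e^{i\epsilon\Theta_j}|\epsilon\kappa_j^+\rangle\langle\epsilon\kappa_j^-|+e^{-i\epsilon\Theta_j}|\epsilon\kappa_j^-\rangle\langle\epsilon\kappa_j^+|\Big).$$

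**Lemma 2.3.** *The function $g$ extends meromorphically to $|s|\le 2s_0$. For $|s|\le s_0$ we have $g=g_0+g_1+g_2+g_3$, where:*

*i) $g_0$ is analytic and $\|g_0\|\le C/R$. For $0\le i\le d$, the operator $\partial_\lambda^ig_0:L^2(B)\to H^{2i+2}(B)$ has norm $O(R^{2d+2})$.*

*ii) For $j=1,2,3$ the function $g_j$ is analytic outside $D_j$, and there*
$$\operatorname{rank}g_j\le C,\qquad\|g_j\|\le Cw_j|s-s_j|^{-K_j-1}\le C/R .$$

*iii) There are constants $a_j\ne0$ such that, on $\partial D_3$,*
$$g_j=w_j(s-s_j)^{-K_j-1}\big(a_j\Pi_j+o(1)\big).$$

**Proof.** *Step 1. Integrals without simplices.* Take $C_*$ large. The part of (2.5) over $|k|>C_*R$ is analytic for $|s|\le1$ and has norm $O(|\alpha| R^{-2n})$. Its $i$-th $\lambda$-derivative is bounded into $H^{2i+2}(B)$.

Now consider the integral over $|k|\le C_*R$. Allow a numerator that is a polynomial in $k/R$ with bounded coefficients. Suppose there are $n'$ denominators, whose sites contain no simplex. Write $\bar c^{\,i}=\lim c^i/R$.

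By Lemma 2.1 iii), for each $\bar k$ those vectors $\bar k+\bar c^{\,i}$ which have length one lie in an open half-space. A partition of unity gives a smooth vector field $v$, supported in $|\bar k|<C_*$, with $(\bar k+\bar c^{\,i})\cdot v(\bar k)\le-2$ near each sphere $|\bar k+\bar c^{\,i}|=1$.

For $\operatorname{Im}s>0$ we may deform the contour to $k+iv(k/R)$. On the new contour $|\delta_i|\ge R$ for all $|s|\le1$, so the integral is analytic there. Expand $e^{-v\cdot x}$ and $e^{v\cdot y}$ in power series. The operator becomes a convergent sum of Fourier multipliers placed between monomials. Hence its norm on $L^2(B)$ is $O(|\alpha|R^{-n'})$. Each derivative in $x$ costs a factor $O(R)$.

*Step 2. Removal of simplices.* Let $I$ be a simplex among the denominators. Let $\ell_i(k)$ be the barycentric coordinates of the point $(k_I-k)/2$ with respect to the points $k_I+c^i$, $i\in I$. Write any other site as $c^l=\sum_{i\in I}u_ic^i$ with $\sum u_i=1$. Then
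$$r_I^2-\lambda=\sum_{i\in I}\ell_i(k)\delta_i,\qquad |k_I+c^l|^2-r_I^2=\delta_l-\sum_{i\in I}u_i\delta_i .\tag{2.7}$$
The $u_i$ are bounded, and the $\ell_i$ are affine functions of $k/R$ with bounded coefficients. Dividing either identity by its left side removes one denominator from each resulting term. We apply the following rules.

(a) If $I$ is not tuned, use the first identity. This costs a factor $O(1/R)$.

(b) If $I$ is tuned and some remaining site is not on shell, use the second identity with that site. This also costs $O(1/R)$.

(c) If $I$ is tuned of type $j$ and all remaining sites are on shell, use the first identity. This costs $O(R^{-1}|s-s_j|^{-1})$ for $|s-s_j|\ge\rho^4/2$.

Once (c) applies to a term, every simplex left in it is tuned and has centre $k_I+o(1)$. By (2.6) it has the same type. The process ends with integrals covered by Step 1. Thus $P=P_0+P_1+P_2+P_3$, where $P_0$ is analytic and the poles of $P_j$ lie within $O(R^{-1/4})$ of $s_j$. Moreover,
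$$\|P_0\|\le C|\alpha|R^{-n},\qquad\|P_j\|\le C|\alpha|R^{-n}|s-s_j|^{d-n_j}\quad\text{for }|s-s_j|\ge\rho^4/2 .\tag{2.8}$$
Here $n_j\le n$ is the largest number of sites, counted with repetition, that are on shell for a tuned simplex of type $j$. If the path has no such simplex, then $P_j=0$.

Let $g_j$ be the sum of the principal parts of $g$ at its poles in $D_j$, and let $g_0=g-g_1-g_2-g_3$. By Cauchy's formula the principal parts of $P_j$ obey (2.8) outside $D_j$. Cauchy's formula on $|s|=2s_0$, applied to the integrals over $|k|\le C_*R$, gives i).

*Step 3. Rank and residue.* Replace the numerator in (2.5) by an entire function $\varphi(k)$, and integrate over $|k|\le C_*R$. Each coordinate of $k-k_I$ is a linear combination of the differences $\delta_i-\delta_{i'}$, $i,i'\in I$. So a factor of this kind in $\varphi$ removes a denominator of $I$.

Let $\mathfrak m_I$ be the ideal of entire functions vanishing at $k_I$. If $\varphi\in\prod_I\mathfrak m_I^{\,n}$, where $I$ runs over the tuned simplices of the path, then all of these can be removed and there are no poles. This ideal has bounded codimension. Since $e^{ik\cdot(x-y)}=e^{ik\cdot x}e^{-ik\cdot y}$, the principal parts have bounded rank.

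If the denominators are exactly those of one simplex $I$, the same argument shows that the residue is $\varphi(k_I)$ times the residue for $\varphi=1$. Let $S=\operatorname{conv}\{k_I+c^i:i\in I\}$. Feynman's formula gives
$$\int_{\mathbb R^d}\frac{dk}{\prod_{i\in I}\delta_i}=\frac{\pi^{d/2}\Gamma(d/2+1)}{d!\operatorname{vol}S}\int_S\frac{dX}{(r_I^2-\lambda-|X|^2)^{d/2+1}} .$$
The origin is interior to $S$. Replacing $S$ by $\mathbb R^d$ therefore changes the last integral by a function bounded near $\lambda=r_I^2$. By scaling, the integral over $\mathbb R^d$ is a constant times $(r_I^2-\lambda)^{-1}$. The constant is nonzero, because for $\lambda>r_I^2$ the integrand has constant argument. So the polar part is
$$\frac{\gamma_d\,\varphi(k_I)}{(r_I^2-\lambda)\operatorname{vol}S},\tag{2.9}$$
where $\gamma_d\ne0$ depends only on $d$.

*Step 4. Paths with a tuned simplex of type $j$.* Such a path visits $d+1$ points with distinct limits. So it has at least $d$ long steps, and $|\alpha|\le CR^{-\sigma d}$. We claim that it has at least $K_j+d$ steps. This is clear for $j=3$.

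Let $j\le2$ and $a=(j-1)d$. Up to a translation and a sign, the path visits both $c_a$ and $c_{a+2}$. Their difference is $\beta_{a+1}+\beta_{a+2}+K_je_j$. By Lemma 2.1 ii), the long steps between these visits consist, in net, of $\beta_{a+1}$, $\beta_{a+2}$ and $l$ copies of all the $\beta$'s. The short steps between the visits therefore sum to $K_je_j+lf$, up to sign.

If $l\ne0$, there are at least $3d|l|-2$ long steps and, by (H), more than $K_j-|l|$ short ones. The total exceeds $K_j+d$. If $l=0$, (H) gives at least $K_j$ short steps. This proves the claim.

If there are exactly $K_j+d$ steps, then the long steps run once along the arc $A_j$, and the short ones all equal $e_j$, up to a common sign. Suppose that all the sites are also on shell. By Lemma 2.2 i), the short steps then all occur at the vertex $a+1$. So, up to translation, the sites are
$$c_a;\quad c_{a+1},\ c_{a+1}+e_j,\ \dots,\ c_{a+1}+K_je_j;\quad c_{a+2},\ \dots,\ c_{a+d},\tag{2.10}$$
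or their negatives, in this or the reverse order. The same description holds for $j=3$, with $K_3=0$. We call these four paths *leading*.

A longer path gains a factor $O(R^{-1}\rho^{-4})$ in (2.8), relative to $w_j|s-s_j|^{-K_j-1}$. A non-leading path with $K_j+d$ steps gains $O(|s-s_j|)$. This proves ii), and shows that only leading paths contribute to iii).

*Step 5. Leading paths.* Let $I_i$ be the simplex in (2.10) which contains $c_{a+1}+ie_j$. Apply the first identity (2.7) with $I_{K_j},\dots,I_1$ in turn. A term which loses a vertex other than $c_{a+1}+ie_j$ contains no further simplex. Such terms are $O(w_j|s-s_j|^{-K_j})$.

The one remaining term has the denominators of $I_0$ and the factor
$$\prod_{i=1}^{K_j}\frac{\ell^{(i)}(k)}{r_{I_i}^2-\lambda},\qquad \ell^{(i)}(k_{I_0})\to t_j>0 .$$
Its polar part at $r_{I_0}^2$, with this factor taken out, is given by (2.9). By Step 2 the regular part is smaller by a factor $O(|s-s_j|)$.

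Now $\operatorname{vol}S/R^d$ has a positive limit. For $|s-s_j|\ge\rho^4/2$ and $s\to0$ we have $r_{I_i}^2-\lambda=-2R(s-s_j)(1+o(1))$. The four leading paths give the same constant, apart from the phases, and they produce the four terms of $\Pi_j$. Cauchy's formula on circles about $s_j$ yields iii). ∎

## 3. The perturbed operator $H$

For $\operatorname{Im}\lambda>\|q\|_\infty$ and $\nu=1,2$ define
$$T_\nu(\lambda;p,q)=\sum_{n\ge\nu}\frac{(-1)^{n-1}}{n}\operatorname{Tr}\,\partial_\lambda^d(qG)^n .\tag{3.1}$$
The operator $\partial_\lambda^iG$ maps $L^2$ into $H^{2i+2}$. The $l$-th singular value of an operator which maps $L^2(B)$ into $H^t(B)$ is $O(l^{-t/d})$. In each term of $\partial_\lambda^d(qG)^n$ at most $d$ factors are differentiated, and their decay exponents add up to more than $1$. So the term is of trace class, and the other factors can be estimated in the operator norm.

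Hence (3.1) converges. On compact subsets of $\operatorname{Im}\lambda>M$ it depends continuously on $p$ in the $C^{2d+2}$ norm, uniformly in $q\in\mathcal Q_M$. The resolvent series and the series for $\log{\det}_2$ give
$$T_1=(d-1)!\operatorname{Tr}\big((H_0-\lambda)^{-d}-(H-\lambda)^{-d}\big),\qquad T_2=\partial_\lambda^d\log D\quad(d=2,3).\tag{3.2}$$

**Definition.** Two impurities $q_1,q_2\in\mathcal Q_M$ are *$(p,M)$-equivalent* if, for $\nu=1$ or $\nu=2$, the difference $T_\nu(\cdot;p,q_1)-T_\nu(\cdot;p,q_2)$ extends analytically to the half-plane $\operatorname{Re}\lambda>M$ and is bounded there by $M$.

For such a pair, and this $\nu$, put
$$F=F_{q_1}-F_{q_2},\qquad F_q=\sum_{n=\nu}^N\frac{(-1)^{n-1}}n\operatorname{Tr}\big((qg)^n-(qg_0)^n\big).$$
By Lemma 2.3 the operators under the trace have bounded rank. So $F$ is analytic and uniformly bounded in $|s|\le s_0$ outside the discs $D_j$. For a polynomial $\pi$ write $\|\pi\|=\max_{|s|\le s_0}|\pi(s)|$.

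**Lemma 3.1.** *There are $C_0,\vartheta>0$, depending only on $d$, with the following property. For large $R$ there is a $C^{2d+2}$-neighbourhood $\mathcal U_R$ of $p_R$ such that, for every $p\in\mathcal U_R$, every $(p,M)$-equivalent pair and every polynomial $\pi$,*
$$\Big|\oint_{|s|=s_0/2}\pi F\,ds\Big|\le R^{C_0-\vartheta N}\|\pi\| .$$

**Proof.** Below $C_1$ denotes exponents depending only on $d$. Let $U=\{|s-is_0/2|\le s_0/8\}$. Choose $\mathcal U_R$ so that replacing $p$ by $p_R$ changes $T_\nu$ on $U$ by at most $R^{-N}$.

For the potential $p_R$ we have $\|G\|+\|G_*\|\le C/R$ on $U$. The difference between $G$ and $g$ is $\pm G(p_RG_*)^{N+1}$. Since $p_R$ is bounded in $C^{2d+2}$, this operator and its first $d$ derivatives map $L^2$ into $H^{2d+2}$ with norm $O(R^{C_1-N})$. So replacing $G$ by $g$ in (3.1), and dropping the terms with $n>N$, causes an error $O(R^{C_1-N})$.

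By Lemma 2.3 i), the functions $\operatorname{Tr}\partial_\lambda^d(qg_0)^n$ are analytic in $|s|\le s_0$ and are $O(R^{C_1})$. Use the equivalence of $q_1$ and $q_2$, and integrate $d$ times. We obtain a function $h$, analytic in $|s|\le s_0$, such that
$$h=O(R^{C_1})\ \text{ in }|s|\le s_0,\qquad F-h=O(R^{C_1-N})\ \text{ on }U .$$

Apply the two-constants theorem to $F-h$ in the annulus $s_0/4<|s|<s_0$. It gives $F-h=O(R^{C_1-\vartheta N})$ on $|s|=s_0/2$. By scale invariance, $\vartheta$ is an absolute constant. Since $\oint\pi h\,ds=0$, the lemma follows. ∎

## 4. Properties of the function $F$

Put
$$\Delta_f(\zeta)=\hat q_1(\zeta_1)\hat q_1(\zeta_2)\hat q_1(\zeta_3)-\hat q_2(\zeta_1)\hat q_2(\zeta_2)\hat q_2(\zeta_3).$$

**Proposition 4.1.** *There are finite sets $Z_R\subset\{z:\ cR\le|z|\le3R\}$, with $c>0$, such that for all $p\in\mathcal U_R$ and all $(p,M)$-equivalent pairs*
$$\big|\operatorname{Re}\big(e^{i\theta}\Delta_f(\zeta)\big)\big|\le o(1)+C_M\max_{z\in Z_R}\big(|\hat q_1(z)|+|\hat q_2(z)|\big).$$
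*The constant $C_M$ depends only on $M$ and $d$, and the term $o(1)$ is uniform in $p,q_1,q_2$.*

**Proof.** Expand $F$ into traces of products of the operators $qg_0,\dots,qg_3$. Let $F^1$ be the sum of the terms containing $g_1$. Let $F^{12}$ be the sum of those containing $g_1$ and $g_2$, and $F^{123}$ the sum of those containing $g_1,g_2$ and $g_3$. By Lemma 2.3, outside the discs $D_j$,
$$|F^1|\le C\|g_1\|,\qquad|F^{12}|\le C\|g_1\|\,\|g_2\| .$$
Write
$$W_1=w_1\rho^{-K_1-1},\qquad W_2=w_2\rho^{-2K_2-2}.$$
Let $\pi_n$ be the polynomial of degree $2n-1$ such that $\pi_n$ vanishes to order $n$ at $0$ and $\pi_n-1$ vanishes to order $n$ at $1$.

*The first pole.* Apply Lemma 3.1 to $\pi(s)\pi_{m'}(s/s_1)$. The second factor has norm $O(\rho^{-2m'})$. It equals $1+O(\rho^{m'})$ on $\partial D_1$, and it is $O(\rho^{m'})$ on $\partial D_2$ and $\partial D_3$. By (2.1),
$$\Big|\oint_{\partial D_1}\pi F^1ds\Big|=\Big|\oint_{\partial D_1}\pi F\,ds\Big|\le Cw_1\|\pi\| .$$
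On $|s|=s_0/2$ we have $|F^1|\le Cw_1$. Cauchy's theorem gives
$$\Big|\oint_{\partial D_2}\pi F^1ds+\oint_{\partial D_3}\pi F^1ds\Big|\le Cw_1\|\pi\| .\tag{4.1}$$

*The second pole.* In (4.1) take $\pi=\pi_m(s/s_2)$. Then $\|\pi\|\le C\rho^{-4m}$. Also $\pi=1+O(\rho^{2m})$ on $\partial D_2$ and $\pi=O(\rho^{2m})$ on $\partial D_3$. On both circles $|F^1|\le CW_1$. Since $K_1+1=6m$, we have $w_1\rho^{-4m}=W_1\rho^{2m}$. Hence
$$\Big|\oint_{\partial D_2}F^{12}ds\Big|=\Big|\oint_{\partial D_2}F^1ds\Big|\le CW_1\rho^{2m}.$$
The circle $|s|=\rho/2$ encloses $D_2$ and $D_3$, but not $D_1$. On it $|F^{12}|\le CW_1W_2\rho^{K_2+1}$. Using (2.1) once more, we get
$$\Big|\oint_{\partial D_3}F^{123}ds\Big|=\Big|\oint_{\partial D_3}F^{12}ds\Big|\le CW_1\big(W_2\rho^{K_2+1}+\rho^{2m}\big)=o(W_1W_2w_3).\tag{4.2}$$

*The third pole.* The terms of $F^{123}$ with more than three factors contribute $O(W_1W_2w_3/R)$ to this integral. The terms with three factors are the difference, between $q=q_1$ and $q=q_2$, of
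$$\operatorname{Tr}(qg_3\,qg_2\,qg_1)+\operatorname{Tr}(qg_1\,qg_2\,qg_3).$$
By Lemma 2.3 ii), iii) and (4.2), the corresponding difference of
$$\operatorname{Tr}(q\Pi_3\,q\Pi_2\,q\Pi_1)+\operatorname{Tr}(q\Pi_1\,q\Pi_2\,q\Pi_3)\tag{4.3}$$
tends to zero.

The expression (4.3) is a sum of $128$ terms. Each is a unimodular number times three factors $\hat q(\kappa-\kappa')$, where $\kappa,\kappa'$ are among the $\pm\kappa_j^\pm$.

The six vectors $\pm\omega_0,\pm\omega_d,\pm\omega_{2d}$ are distinct. So all three differences stay bounded in exactly four terms, which correspond to the two orientations and the two signs $\epsilon$. By (2.4) their sum is
$$4\operatorname{Re}\big(e^{i\theta}\hat q(\zeta_1)\hat q(\zeta_2)\hat q(\zeta_3)\big).$$
Every other term contains a factor $\hat q(z)$ with $cR\le|z|\le3R$. Let $Z_R$ be the set of these $z$. Since $|\hat q|\le M\operatorname{vol}B$, the proposition follows. ∎

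## 5. Proof of Theorem 1.1 and Corollary 1.2

**Lemma 5.1.** *Let $q_1,q_2\in\mathcal Q$. If $\Delta_f\equiv0$ for all $f\in\{0,f_1,\dots,f_d\}$, then $q_2=q_1(\cdot-\gamma)$ for some $\gamma\in\Gamma$.*

**Proof.** The functions $\hat q_i$ are entire, so one of the $q_i$ vanishes only if both do. Otherwise $u=\hat q_2/\hat q_1$ is meromorphic, and
$$u(\zeta_1)\,u(\zeta_2)\,u(b-\zeta_1-\zeta_2)=1 .$$
Differentiating in $\zeta_1$, we see that $\nabla u/u$ takes the same value at $\zeta_1$ and at $b-\zeta_1-\zeta_2$. So it is constant, and $u(\zeta)=Ce^{-i\gamma\cdot\zeta}$. As $q_1,q_2$ are real, $C$ and $\gamma$ are real.

Now $C^3e^{-i\gamma\cdot b}=1$ for the $d+1$ vectors $b=f-K_1e_1-K_2e_2$. Comparing them gives $\gamma\cdot f_i\in2\pi\mathbb Z$, that is, $\gamma\in\Gamma$. Then $C^3=1$, so $C=1$. ∎

**Proof of Theorem 1.1.** Condition i) implies the others by unitary equivalence.

For the converse, let $\mathcal K_M$ be the set of pairs in $\mathcal Q_M\times\mathcal Q_M$ such that
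$$\max_{|z|\le1}\big|\hat q_2(z)-e^{-i\gamma\cdot z}\hat q_1(z)\big|\ge1/M\quad\text{for all }\gamma\in\Gamma .$$
This set is compact in the weak-$*$ topology. Any pair which violates i) belongs to $\mathcal K_M$ for all large $M$. Indeed, each of these maxima is positive. If $q_2=0$ they are all equal. If $q_2\ne0$ they stay away from zero as $\gamma\to\infty$, because $e^{-i\gamma\cdot z}\hat q_1$ tends weakly to zero on the unit ball.

Let $\mathcal O_M$ be the interior of the set of those $p\in\mathcal P$ for which no pair in $\mathcal K_M$ is $(p,M)$-equivalent. We show that $\mathcal O_M$ is dense.

Any nonempty open set $\mathcal W\subset\mathcal P$ contains a $C^{\sigma-1}$-ball about a trigonometric polynomial $p_0$, for some $\sigma\ge2d+3$. Make the choices of Sections 2.1–2.3 for this $\sigma$ and $p_0$, and take an admissible $p_*$ in this ball.

Call $(f,\zeta,\theta)$ a *test* if $\zeta\in V$ is as in Lemma 2.2 and $\theta\in\{0,\pi/2\}$. By Lemma 5.1 and analyticity, every pair in $\mathcal K_M$ has $\operatorname{Re}(e^{i\theta}\Delta_f(\zeta))\ne0$ for some test. By compactness there are finitely many tests and a number $\eta>0$ such that every pair in $\mathcal K_M$ satisfies
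$$\big|\operatorname{Re}\big(e^{i\theta}\Delta_f(\zeta)\big)\big|>\eta\tag{5.1}$$
for at least one of them.

Fix a large integer $J$. For each of these tests, perform the construction of Section 2.4 $J$ times. In every round use the polynomial from the previous round as the new $p_*$; it is admissible. Take $R$ so large that:

- the new polynomial lies in the original ball and in all the earlier neighbourhoods $\mathcal U_R$;
- the term $o(1)$ in Proposition 4.1 is less than $\eta/2$;
- the set $Z_R$ is at distance at least $1$ from all the earlier ones.

The intersection $\mathcal U$ of $\mathcal W$ with all these neighbourhoods is open. It is nonempty, since it contains the last polynomial.

Suppose that $p\in\mathcal U$ and that a pair in $\mathcal K_M$ is $(p,M)$-equivalent. Take a test for which (5.1) holds. By the Plancherel–Pólya inequality, $\sum_z|\hat q(z)|^2\le C'_M$ for every $q\in\mathcal Q_M$ and every set of points $z$ with mutual distances at least $1$. So in one of the $J$ rounds belonging to this test,
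$$\max_{z\in Z_R}\big(|\hat q_1(z)|+|\hat q_2(z)|\big)\le 2\sqrt{C'_M/J}.$$
If $J$ was chosen with $2C_M\sqrt{C_M'/J}<\eta/2$, then Proposition 4.1 contradicts (5.1). Therefore $\mathcal U\subset\mathcal O_M$, and $\mathcal O_M$ is dense.

By Baire's theorem, $\mathcal P_*=\bigcap_M\mathcal O_M$ is a dense $G_\delta$ set. Let $p\in\mathcal P_*$. If ii) holds, then (1.1) and (3.2) express $T_1(\cdot;p,q_1)-T_1(\cdot;p,q_2)$ as an integral over a bounded interval of $\mu$. If iii) holds, then $T_2(\cdot;p,q_1)=T_2(\cdot;p,q_2)$. In both cases the pair is $(p,M)$-equivalent for all large $M$. So it belongs to no $\mathcal K_M$ with $M$ large, and i) holds. ∎

**Proof of Corollary 1.2.** Krein's trace formula gives
$$\operatorname{Tr}(e^{-tH}-e^{-tH_0})=-t\int e^{-t\mu}\xi(\mu;p,q)\,d\mu .$$
The right side is analytic in $t>0$, and the Laplace transform is injective. So the heat trace on an interval determines $\xi$, and Theorem 1.1 applies. ∎
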